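# Deforming rank one modules over terminal orders on arbitrary surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann and Reede proved that torsion-free rank one modules over a noncommutative terminal del Pezzo order on $\mathbb P^2$ deform to locally free modules. We prove this for every noncommutative terminal order on every smooth projective surface, apart from finitely many components of the moduli space up to twist. If the canonical class of the order is not pseudo-effective, there are no exceptions and the moduli spaces are irreducible. For numerically Calabi–Yau orders, exceptions occur only in expected dimensions 1, 3 and 5, and all three values occur.

## 1. Introduction

Let $X$ be a smooth connected projective surface over $\mathbb C$, with $p_g=h^0(\omega_X)$. Let $\mathcal A$ be a terminal order on $X$ ([CI], [HR, Definition 1.4]) in a central division algebra of degree $n\ge2$. Write $D=\sum D_i$ for its ramification curve, $e_i$ for the ramification indices, and
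$$K_{\mathcal A}=K_X+\sum(1-1/e_i)D_i .$$

A *rank one module* is a coherent torsion-free left $\mathcal A$-module of generic rank one. Hoffmann and Stuhler [HS] constructed projective moduli schemes $M_{c_1,c_2}$ of these modules, where the Chern classes are those of the underlying sheaf. Let $M$ be their disjoint union, and let $M^{\rm lf}$ be the open locus of locally free modules.

Call an irreducible component of $M$ *exceptional* if it does not meet $M^{\rm lf}$. Every module on a non-exceptional component deforms to a locally free module over a smooth connected curve.

### Previous results

There are no exceptional components for:

* Azumaya algebras on K3 and abelian surfaces [HS, Theorem 3.6];
* terminal del Pezzo orders on $\mathbb P^2$ [HR, Theorem 4.2];
* quaternion Azumaya algebras on Enriques surfaces that remain nontrivial on the K3 cover [Rd].

For large discriminant, Lieblich [L1, L2] extended the theory of Donaldson, Gieseker–Li and O'Grady (see [HL, Chapter 9]) to twisted sheaves. His results cover Azumaya algebras and certain orbifolds with isolated stacky points. Ramified orders correspond to stabilizers along curves, which are excluded there.

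Irreducibility is known for some explicit moduli spaces over del Pezzo orders [CK, Le]. There are also connectedness theorems for Rains's noncommutative rational surfaces [Ra], which include some orders, and for untwisted sheaves on orbifold surfaces [Hu].

### New results

For a sheaf of rank $n^2$ put $\Delta=2n^2c_2-(n^2-1)c_1^2$. Let $\ell$ denote length over $\mathcal O_X$. Set
$$\delta(E)=\frac{\Delta(E)-\Delta(\mathcal A)}{n^2}+1+p_g-\chi(\mathcal A),\qquad P=h^0(X,nK_{\mathcal A})-p_g .$$
The number $\delta$ is the expected dimension of $M$.

**Theorem A (all terminal orders).** There is a constant $\delta_0=\delta_0(\mathcal A)$ such that every nonempty $M_{c_1,c_2}$ with $\delta>\delta_0$ is a normal local complete intersection of pure dimension $\delta$ in which the locally free modules are dense.

Up to twisting by line bundles on $X$, there are only finitely many exceptional components. The general member $E$ of each satisfies $\ell(E^{\vee\vee}/E)\le \frac{n}{n-1}P$.

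**Theorem B.** Suppose $K_{\mathcal A}$ is not pseudo-effective. Then every nonempty $M_{c_1,c_2}$ is smooth and irreducible of dimension $\delta$, and its general member is locally free.

This applies to terminal del Pezzo orders on any surface and to ruled orders. The irreducibility statement strengthens [HR] already on $\mathbb P^2$.

**Theorem C.** Suppose $K_{\mathcal A}\equiv0$. Then every exceptional component has $\delta\in\{1,3,5\}$, and $E^{\vee\vee}/E$ is a simple module for its general member $E$. Each of the three values occurs for some such order.

**Theorem D.** Let $n\ge2$ and $a,b\ge1$, with $k=(n-1)(a+b)-3\ge0$. There is a terminal order of degree $n$ on $\mathbb P^2$, with $\deg K_{\mathcal A}=k$, that has the following properties.

1. For every $1\le l\le\binom{k+2}2$, there is an exceptional component whose general member has $\ell(E^{\vee\vee}/E)=l$.
2. Some connected component of $M$ contains no locally free module.

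Thus the exceptions in Theorem A cannot be removed, even on $\mathbb P^2$.

## 2. Preliminaries

We use the following standard facts; see [HR, §§1–3] and [Rn, §18].

**Closed points.** A completed stalk of $\mathcal A$ is an algebra $A=M_f(A_0)$ of global dimension two over $R=\mathbb C[[u,v]]$, described as follows. Let $\zeta$ be a primitive $e'$-th root of unity, and let $S=R\langle x,y\rangle$ with relations $x^{e'}=u$, $y^{e'}=v$, $yx=\zeta xy$. Then $A_0\subset M_r(S)$ consists of the matrices with entries in $xS$ below the diagonal.

The algebra $A_0$ is topologically generated by the diagonal idempotents $\varepsilon_i$, by $y$, and by the matrix $t$ with ones on the superdiagonal and $x$ in the lower left corner. We have
$$t^r=x,\qquad tA_0=A_0t,\qquad A_0/tA_0\cong\mathbb C[[y]]^r,\qquad yt=t'y,$$
where $t'=(1+(\zeta-1)\varepsilon_r)t$. The curve $D$ has normal crossings.

**Curves.** At the generic point of an integral curve, $\mathcal A$ is a maximal order $\Lambda$ over a discrete valuation ring with uniformizer $\pi$. All $\Lambda$-lattices are free. The radical $J$ is principal, and every nonzero two-sided ideal is a power of $J$. If $e$ is the ramification index, then $J^e=\pi\Lambda$, and the reduced trace identifies $\Lambda^\vee$ with $J^{1-e}$.

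**Duality.** With $\omega_{\mathcal A}=\mathcal A^\vee\otimes\omega_X$, we have
$$\operatorname{Ext}^i_{\mathcal A}(E,G)\cong \operatorname{Ext}^{2-i}_{\mathcal A}(G,\omega_{\mathcal A}\otimes_{\mathcal A}E)^* .$$

The rank one case of the next lemma is recalled in [HR, Lemma 3.5].

**Lemma 1.** A coherent left or right $\mathcal A$-module $F$ that is locally free over $\mathcal O_X$ is Zariski locally free over $\mathcal A$.

*Proof.* We treat left modules; the other case is symmetric. The sequence $u,v$ is regular on $\widehat F$, and $A$ has global dimension two, so $\widehat F$ is projective. It is Morita equivalent to some $\bigoplus(A_0\varepsilon_i)^{a_i}$.

Since $F$ is free at all non-closed points, $\widehat F$ becomes free after localizing at $(u)$. Reducing modulo $t$ shows that the $a_i$ are all equal and divisible by $f$. Hence $\widehat F$ is free. Nakayama's lemma and a comparison of ranks finish the proof. ∎

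In particular, $\mathcal A^\vee=\theta\mathcal A$ locally, for some $\theta$ in the generic stalk $\mathcal A_\eta$. Maximality gives $\theta\mathcal A\theta^{-1}=\mathcal A$. So $\omega_{\mathcal A}\otimes_{\mathcal A}-$ is an autoequivalence preserving rank and length. For a rank one module $E$, the description along curves gives
$$c_1(\omega_{\mathcal A}\otimes_{\mathcal A} E)=c_1(E)+n^2K_{\mathcal A}.\tag{1}$$

Nonzero maps between rank one modules are injective. They are isomorphisms if the Hilbert polynomials agree, and $\operatorname{End}_{\mathcal A}(E)=\mathbb C$.

Let $\chi(-,-)$ be the Euler form on the Grothendieck group $K(\mathcal A)_{\mathbb Q}$.

**Lemma 2.**

(a) If $T$ has finite length, then $\chi(G,T)=\chi(T,G)=\operatorname{rk}_{\mathcal A}(G)\,\ell(T)$.

(b) If the Chern character on $X$ of $\xi\in K(\mathcal A)_{\mathbb Q}$ is numerically trivial, then $\chi(-,\xi)=\chi(\xi,-)=0$.

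(c) For a rank one module $E$, we have $\delta(E)=1+p_g-\chi(E,E)$.

*Proof.* (a) By Lemma 1, $G$ has a finite locally free resolution. This gives the formula for $\chi(G,T)$, and duality gives the other one.

(b) There is a unique simple module at the generic point of $X$ and at that of each integral curve $\Gamma$. By dévissage, $K(\mathcal A)_{\mathbb Q}$ is therefore spanned by $\mathcal A$, the modules $\mathcal A\otimes\mathcal O_\Gamma$, and the modules $T$ of finite length. Riemann–Roch gives $\chi(\mathcal A\otimes G,\xi)=\chi_X(G,\xi)=0$, and (a) gives $\chi(T,\xi)=0$. Thus $\chi(-,\xi)=0$. The other vanishing follows from duality and the invertibility of $\omega_{\mathcal A}$.

(c) Choose $g\in K(X)_{\mathbb Q}$ with $\operatorname{ch}g=\operatorname{ch}E/\operatorname{ch}\mathcal A$. By (b),
$$\chi(E,E)=\chi(\mathcal A\otimes g,\mathcal A\otimes g)=\chi(X,\mathcal A\otimes g\otimes g^\vee).$$
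Now use $\operatorname{ch}(g\otimes g^\vee)=1-(\Delta(E)-\Delta(\mathcal A))/n^4$. ∎

For $F\in M^{\rm lf}$ put $\mathcal B=\mathcal B_F=\mathcal End_{\mathcal A}(F)$. This sheaf is glued from copies of $\mathcal A^{\rm op}$ by inner automorphisms. Hence $\mathcal B_\eta$ is a division algebra, $\det\mathcal B\cong\det\mathcal A$, and the reduced trace gives
$$\mathcal Hom_{\mathcal A}(F,\omega_{\mathcal A}\otimes_{\mathcal A} F)=\mathcal B^\vee\otimes\omega_X\subset\mathcal B\otimes\omega_X(D).\tag{2}$$
The scalar global sections of $\mathcal B^\vee\otimes\omega_X$ are exactly those in $H^0(\omega_X)$. For any rank one module $E$ put
$$o(E)=\dim\operatorname{Ext}^2_{\mathcal A}(E,E)-p_g .$$

**Lemma 3.** For every line bundle $L$ we have $h^0(\mathcal B\otimes L)\le h^0(L^{n})$. For every rank one module $E$ we have $0\le o(E)\le o(E^{\vee\vee})\le P$.

*Proof.* The reduced norm is a homogeneous polynomial map $H^0(\mathcal B\otimes L)\to H^0(L^n)$. It vanishes only at zero, because $\mathcal B_\eta$ is a division algebra. So the dimension of its source is at most that of its target.

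Let $F=E^{\vee\vee}$, which is locally free. There are inclusions
$$H^0(\omega_X)\subset\operatorname{Hom}_{\mathcal A}(E,\omega_{\mathcal A}\otimes E)\subset\operatorname{Hom}_{\mathcal A}(F,\omega_{\mathcal A}\otimes F).$$
The reduced norm of a generator of $J$ has valuation $n/e$. Hence the norm maps the last space to $H^0(nK_{\mathcal A})$, again vanishing only at zero. Apply duality. ∎

**Local structure of $M$.** Each $M_{c_1,c_2}$ is the base of a principal $\mathrm{PGL}$-bundle whose total space is open in a Quot scheme [HS, §2]. So universal families exist étale locally, and also on a Brauer–Severi scheme over $M_{c_1,c_2}$.

The tangent space at $E$ is $\operatorname{Ext}^1_{\mathcal A}(E,E)$, which has dimension $\delta(E)+o(E)$. Obstructions lie in the kernel of
$$\operatorname{Ext}^2_{\mathcal A}(E,E)\to\operatorname{Ext}^2_{\mathcal O_X}(E,E)\xrightarrow{\operatorname{tr}}H^2(\mathcal O_X).$$
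Indeed, computing with a resolution by sums of twists of $\mathcal A$ shows that the first map sends an obstruction to the obstruction of the underlying sheaf. The trace of the latter is the obstruction of the determinant [HL, Theorem 4.5.3], which vanishes because $\operatorname{Pic}X$ is smooth.

The displayed map is surjective, since its composite with $H^2(\mathcal O_X)\to\operatorname{Ext}^2_{\mathcal A}(E,E)$ is multiplication by $n^2$. By [HL, Proposition 2.A.11], $\widehat{\mathcal O}_{M,E}$ is therefore cut out by at most $o(E)$ equations in $\delta(E)+o(E)$ variables. In particular, every irreducible component $Z$ through $E$ satisfies
$$\delta(E)\le\dim Z\le\delta(E)+o(E),\tag{3}$$
and $M$ is smooth wherever $o=0$.

## 3. The dimension of the boundary

At unramified points, the next bound is contained in [EL, Theorem 1].

**Lemma 4.** For any completed stalk $A$ and any $l\ge1$, the scheme $Q$ of left $A$-module quotients of $A$ of $R$-length $l$ has dimension at most $l-1$.

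*Proof.* By Morita equivalence, $Q$ parametrizes quotients $A_0^f\to V$ with $f\dim V=l$. Fix the dimensions of the spaces $\varepsilon_iV$, and put $G=\prod\mathrm{GL}(\varepsilon_iV)$.

The module structure on the $\mathbb Z/r$-graded space $V$ is determined by nilpotent operators $t$ and $y$, of degrees $-1$ and $0$, with $yt=t'y$. Let $\mathcal R$ be the variety of such pairs. The $G$-bundle of graded frames over the corresponding part of $Q$ maps injectively to $\mathcal R\times V^f$. So it suffices to show that $\dim\mathcal R\le\dim G-1$.

By the graded Jordan normal form, there are finitely many $G$-orbits of operators $t$. The orbit of $t$ has dimension $\dim G-\dim\operatorname{End}(V,t)$, where the endomorphisms have degree zero.

Rescaling a graded Jordan basis gives an invertible $y_0$ with $y_0t=t'y_0$. The solutions of $yt=t'y$ thus form the vector space $y_0\operatorname{End}(V,t)$. The nilpotent solutions form a closed subset, which is proper because it omits $y_0$. This proves the bound. ∎

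**Proposition 5.** Let $Z\subset M$ be an irreducible locally closed subvariety with general member $E$. Put $F=E^{\vee\vee}$ and $l=\ell(F/E)$, and let $a$ be the number of points of $\operatorname{Supp}(F/E)\setminus D$. Then $a\le l/n$ and $\delta(E)=\delta(F)+2l$. The double duals of the general members of $Z$ fill an irreducible locally closed subvariety $W\subset M^{\rm lf}$, and
$$\dim Z-\delta(E)+(l-a)\ \le\ \dim W-\delta(F)\ \le\ o(F)\ \le\ P.\tag{4}$$

*Proof.* Simple modules at unramified points have length $n$, so $a\le l/n$. Lemma 2 gives $\delta(E)=\delta(F)+2l$.

Choose an irreducible variety $Z'$, étale over $Z$, that carries a universal family. Take the double dual over its generic point and spread it out. After shrinking $Z'$, the numbers $l$ and $a$ are constant, and $E\mapsto E^{\vee\vee}$ is a morphism from $Z'$ onto an irreducible locally closed $W\subset M^{\rm lf}$.

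Consider the quotients of $F$ of length $l$ supported at exactly $a$ points outside $D$ and $b$ points on $D$. By Lemmas 1 and 4, they form a locus of dimension at most
$$2a+b+(l-a-b)=l+a .$$
Hence $\dim Z\le\dim W+l+a$, which is the first inequality. The others follow from (3) and Lemma 3. ∎

If $Z$ is an exceptional component, then $l>0$ and $\dim Z\ge\delta(E)$. Therefore
$$0<\tfrac{n-1}{n}\,l\le l-a\le\dim W-\delta(F)\le o(F)\le P.\tag{5}$$
This proves the length bound in Theorem A. It also shows that there are no exceptional components when $P=0$.

## 4. Proof of Theorem B

Here $p_g=P=0$, so $M^{\rm lf}$ is dense by (5). For $E,E'\in M_{c_1,c_2}$, a nonzero map $E'\to\omega_{\mathcal A}\otimes E$ would make $K_{\mathcal A}$ pseudo-effective, by (1). Hence $\operatorname{Ext}^2_{\mathcal A}(E,E')=0$, and $M_{c_1,c_2}$ is smooth of dimension $\delta$.

For connectedness we use the method of Mukai and Kaledin–Lehn–Sorger [KLS], in Markman's form [Ma]. Lemma 2(b) is what allows us to fix only $c_1$ and $c_2$.

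Let $Y$ be a connected component, and suppose there is some $E_1\in M_{c_1,c_2}\setminus Y$. For $E\in Y$, Lemma 2 gives
$$1-\delta=\chi(E_1,E)=-\dim\operatorname{Ext}^1_{\mathcal A}(E_1,E),$$
so $\delta\ge1$.

Cut the Brauer–Severi scheme over $Y$ by general very ample divisors. This gives a smooth projective variety $Y'$, generically finite over $Y$, with a universal family $\mathcal E$ on $X\times Y'$. Choose $E_0\in Y$ whose fibre in $Y'$ is finite and nonempty. Let $p$ and $q$ be the projections to $Y'$ and $X$, and put
$$\mathcal K_i=Rp_*R\mathcal Hom_{\mathcal A}(q^*E_i,\mathcal E),\qquad i=0,1 .$$

Since the groups $\operatorname{Ext}^2$ vanish, $\mathcal K_i$ is represented by a map of vector bundles $V_i^0\to V_i^1$ with $\operatorname{rk}V_i^1-\operatorname{rk}V_i^0=\delta-1$. This map fails to be injective at $y$ exactly when $\mathcal E_y\cong E_i$.

For $i=1$ this never happens. The cokernel is then a vector bundle of rank $\delta-1$, so $c_\delta(-\mathcal K_1)=0$. For $i=0$ the degeneracy locus is nonempty and has the expected codimension $\delta$. The Thom–Porteous formula [Fu, Theorem 14.4] gives $\deg c_\delta(-\mathcal K_0)>0$.

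However, for every vector bundle $U$ on $Y'$, the number
$$\chi(Y',\mathcal K_i\otimes U)=\chi\big(E_i,Rq_*(\mathcal E\otimes p^*U)\big)$$
is independent of $i$, by Lemma 2(b). The classes $\operatorname{ch}U$ span the rational Chow ring of $Y'$. So by Riemann–Roch, $\operatorname{ch}\mathcal K_0$ and $\operatorname{ch}\mathcal K_1$ are numerically equivalent. The two complexes therefore have the same Chern numbers, a contradiction. ∎

## 5. Proof of Theorem A

Fix a very ample divisor $H$, and write $\mathcal O(1)=\mathcal O_X(H)$. For $k\ge 0$, call an irreducible locally closed subvariety $W\subset M^{\rm lf}$ *$k$-large* if $\dim W\ge\delta-k$.

At a general point $F$ of such a $W$, the tangent space is a subspace $\Theta_F\subset H^1(\mathcal B)$ of codimension at most
$$\rho=k+P .$$
Whenever a family is needed, we pass to a smooth variety étale over $W$. In the next proof, *bounded* means bounded in terms of $\mathcal A$, $H$, $k$ and $d$ only.

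**Lemma 6.** For all $k$ and $d$ there is an integer $c(k,d)$ with the following property. If $W$ is $k$-large and $F\in W$ is general, then $h^1(\mathcal B|_C)\le c(k,d)$ for all effective divisors $C$ with $C\cdot H\le d$.

*Proof.* These divisors are parametrized by a scheme $\mathrm{Div}_d$ of finite type. In particular, their arithmetic genera and mutual intersection numbers are bounded. By (2) and Lemma 3, so are the numbers
$$h^2(\mathcal B(-C))\le h^0\big(n(K_X+D+C)\big).$$
Fix $\alpha\ge0$ such that $\mathcal A(\alpha)$ and $\mathcal A^\vee(\alpha)$ are globally generated.

*Step 1: a fixed integral curve.* Let $\Gamma$ be an integral curve of degree at most $d$. Let $\nu:\widetilde\Gamma\to X$ be its normalization, of genus $g$. The Harder–Narasimhan slopes of $\nu^*\mathcal A$ lie in $[-\alpha d,\alpha d]$.

For general $F\in W$, put $V=\nu^*F$. We claim that $\mu_{\max}(V)-\mu_{\min}(V)$ is bounded. Let $V'$ be a proper nonzero term of the Harder–Narasimhan filtration of $V$. It suffices to bound the gap
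$$\gamma=\mu_{\min}(V')-\mu_{\max}(V/V').$$
Put $\mathcal H=\mathcal Hom(V',V/V')$, and consider the natural map $\beta:\nu^*\mathcal B\to\mathcal H$.

Suppose first that $\beta\ne0$. The filtration exists in families over a dense open set [HL, Theorem 2.3.2], so $V'$ extends along every vector of $\Theta_F$. Hence the composite
$$H^1(\mathcal B)\to H^1(\nu^*\mathcal B)\to H^1(\mathcal H)$$
kills $\Theta_F$. The map $H^1(\mathcal B|_\Gamma)\to H^1(\nu^*\mathcal B)$ is surjective, so the first arrow has cokernel of dimension at most $h^2(\mathcal B(-\Gamma))$. Thus $H^1(\beta)$ has bounded rank.

On the other hand, $\mu_{\min}(\mathcal H^\vee)=\gamma$. For a point $p\in\widetilde\Gamma$ and an integer $N<\gamma-1$, the bundle $\mathcal H^\vee\otimes\omega_{\widetilde\Gamma}(-Np)$ is therefore globally generated. It has a section not killed by $\beta^\vee$. Multiplying this section by $H^0(\mathcal O(Np))$ shows that the Serre dual of $H^1(\beta)$ has rank at least $N+1-g$. Hence $\gamma$ is bounded.

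Now suppose that $\beta=0$, so that $V'$ is stable under $\nu^*\mathcal B$. We may assume $\gamma>\alpha d$. Then $\nu^*\mathcal A\otimes V'\to V/V'$ vanishes for slope reasons. So the generic fibre of $V'$ is a sub-bimodule of $\Lambda/J^e$, and it equals $J^i/J^e$ for some $0<i<e$.

Let $\mathcal N\subset\nu^*\mathcal A$ be the subbundle with this generic fibre. The module $F$ is glued from copies of $\mathcal A$ by right multiplication by a cocycle of units. The same cocycle glues $V'$ from $\mathcal N$. Let $\lambda$ be the cocycle of its determinants on $\Lambda/J$.

Since $J$ is principal, the successive quotients of the $J$-adic filtration are isomorphic right modules. Hence the line bundles $\det V'\otimes(\det\mathcal N)^{-1}$ and $\det V\otimes(\det\nu^*\mathcal A)^{-1}$ have cocycles $\lambda^{e-i}$ and $\lambda^e$. The ranks of $V'$ and $V$ are also in the ratio $(e-i):e$. Therefore
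$$\gamma/n^2\le\mu(V')-\mu(V)=\mu(\mathcal N)-\mu(\nu^*\mathcal A)\le2\alpha d .$$
This proves the claim.

*Step 2: a fixed divisor.* Since $\nu^*\mathcal B\subset\mathcal End(V)$, Step 1 bounds $\mu_{\max}(\nu^*\mathcal B)$ from above. Also $\deg\nu^*\mathcal B=\deg\nu^*\mathcal A$, so all slopes of $\nu^*\mathcal B$ are bounded. For a line bundle $L$ of bounded degree on $\Gamma$, it follows that
$$h^1(\mathcal B|_\Gamma\otimes L)\le h^1(\nu^*\mathcal B\otimes\nu^*L)+n^2p_a(\Gamma)$$
is bounded.

Write $C=\Gamma_1+\dots+\Gamma_s$ with the $\Gamma_i$ integral, so that $s\le d$. Then $\mathcal O_C$ has a filtration with quotients $\mathcal O_{\Gamma_i}(-\Gamma_1-\dots-\Gamma_{i-1})$. We obtain a constant $c_0(k,d)$ such that $h^1(\mathcal B|_C)\le c_0(k,d)$ on a dense open subset of $W$. This subset may depend on $C$, but the constant does not.

*Step 3: all divisors at once.* Put $d'=\dim\mathrm{Div}_d$ and $c(k,d)=c_0(k+d',d)$. The pairs $(F,C)$ with $h^1(\mathcal B_F|_C)>c(k,d)$ form a closed subset of $W\times\mathrm{Div}_d$. If it dominated $W$, then its fibre over some $C$ would have dimension at least $\dim W-d'$. That fibre would contain a $(k+d')$-large subvariety, contradicting Step 2. ∎

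The next proof starts, as in Donaldson's generic smoothness argument, by differentiating a twisted endomorphism along $W$. It then uses the division algebra to produce many more twisted endomorphisms.

**Proposition 7.** For every $k$ there is a constant $N_k$ such that every $k$-large $W$ whose general member has $o(F)>0$ satisfies $\delta\le N_k$.

*Proof.* Fix $m\ge0$ with $|mH-K_X-D|\neq\emptyset$. Define constants, independent of $W$, by
$$c=c(k,H^2),\qquad N=\rho+c^2,\qquad j=c+1+N,\qquad q=2(j+m).$$

Let $F\in W$ be general. By (2) there is a non-scalar $\phi\in H^0(\mathcal B(m))$. By generic base change, $\phi$ extends along every vector of $\Theta_F$. The obstruction to extending $\phi$ along $\xi$ is their commutator, so
$$[\phi,\xi]=0\ \text{ in }H^1(\mathcal B(m))\qquad\text{for all }\xi\in\Theta_F.\tag{6}$$

The centralizer of $\phi$ is a proper division subalgebra of $\mathcal B_\eta$. Hence $[\phi,-]:\mathcal B\to\mathcal B(m)$ has generic rank at least $n^2/2$. Choose a smooth curve $C\in|H|$ at whose generic point this rank is attained.

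By Lemma 6, $h^1(\mathcal B|_C)\le c$. By Serre duality on $C$, each twist by $\mathcal O(1)$ strictly decreases a nonzero $h^1$. Thus $h^1(\mathcal B(i)|_C)\le\max(c-i,0)$ for $i\ge0$, and $\mathcal B(c+1)|_C$ is globally generated.

*Step 1: sections on $C$.* Let
$$\partial:H^0(\mathcal B(j)|_{jC})\to H^1(\mathcal B)$$
be the connecting map, and put $\Sigma=\partial^{-1}(\Theta_F)$. This subspace has codimension at most $\rho$.

The kernel of $\mathcal B(j)|_{jC}\to\mathcal B(j)|_C$ is filtered by the sheaves $\mathcal B(i)|_C$ with $1\le i<j$, so its $h^1$ is at most $c^2$. The image $\overline\Sigma\subset H^0(\mathcal B(j)|_C)$ of $\Sigma$ therefore has codimension at most $N$.

We claim that $\overline\Sigma$ generates $\mathcal B(j)|_C$ generically. Otherwise it lies in a proper subbundle $\mathcal G$. Choose a section $s$ of $\mathcal B(c+1)|_C$ that does not lie in $\mathcal G(-N)$. Then $H^0(\mathcal O_C(N))\,s$ has dimension at least $N+1$ and meets $\overline\Sigma$ only in zero. This is a contradiction.

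*Step 2: sections on $X$.* For $s\in\Sigma$, the section $[\phi,s]$ of $\mathcal B(j+m)|_{jC}$ has coboundary $[\phi,\partial s]=0$, by (6). It therefore lifts to $X$.

At the generic point of $C$, the global sections of $\mathcal B(j+m)$ thus span a space containing the image of $[\phi,-]$. This space also contains the scalars, whereas commutators have reduced trace zero. So its dimension exceeds $n^2/2$. After trivializing $\mathcal O(1)$ generically, we conclude that the $\mathbb C(X)$-span $U\subset\mathcal B_\eta$ of $H^0(\mathcal B(j+m))$ has dimension greater than $n^2/2$.

Products of two elements of $U$ span $\mathcal B_\eta$. Indeed, otherwise $\operatorname{Trd}(bUU)=0$ for some $b\ne0$. Then $bU\subset U^\perp$ for the trace form, which is impossible because $b$ is invertible and $\dim U>\dim U^\perp$. Hence $\mathcal B(q)$ is generically generated by global sections.

*Step 3: the bound.* Choose an injection $\mathcal O(-q)^{n^2}\to\mathcal B$. Its determinant vanishes on an effective divisor $C'$, possibly zero, of degree
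$$d=c_1(\mathcal A)\cdot H+n^2qH^2 .$$
The cokernel is a quotient of $\mathcal B|_{C'}$. The number $d$ does not depend on $F$, so Lemma 6 applies to $C'$ and gives
$$\delta\le h^1(\mathcal B)\le n^2h^1(\mathcal O(-q))+c(k,d).$$
Take the right side as $N_k$. ∎

**Proof of Theorem A.** Put $\delta_0=N_1+4P+4$. Let $Z\subset M$ be one of the following:

* an exceptional component;
* an irreducible subvariety of dimension at least $\delta-1$ on which $o>0$.

Use the notation of Proposition 5. In both cases $o(F)>0$, by (5) or by Lemma 3. By (4), $W$ is $1$-large and $l/2\le l-a\le P+1$. Proposition 7 now gives
$$\delta(E)=\delta(F)+2l\le\delta_0 .$$

So for $\delta>\delta_0$ there are no exceptional components, and the closed locus $\{o>0\}$ has dimension at most $\delta-2$. By (3), every component then has dimension exactly $\delta$. The count of equations before (3) shows that $M_{c_1,c_2}$ is a local complete intersection. It is smooth in codimension one, and hence normal.

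Finally, twisting by line bundles reduces $c_1$ to finitely many representatives of $\mathrm{NS}(X)/n^2\,\mathrm{NS}(X)$. On an exceptional component we have $-P\le\delta\le\delta_0$, which leaves finitely many values of $c_2$ for each representative. Each $M_{c_1,c_2}$ has finitely many components. The length bound was proved in (5). ∎

## 6. Numerically Calabi–Yau orders

Assume $K_{\mathcal A}\equiv0$, so that $h^0(nK_{\mathcal A})\le1$. The exceptions found here resemble the families of non-locally free sheaves on Enriques surfaces; compare [Yo].

**Proposition 8.** If an irreducible locally closed $W\subset M^{\rm lf}$ has dimension $\delta+1$, then $\dim W\in\{0,2\}$.

*Proof.* By (3) and Lemma 3, we have $p_g=0$ and $o=1$ on $W$. For general $F\in W$, the tangent space of $W$ is all of $H^1(\mathcal B)$. Hence $\chi(\mathcal B)=2-\dim W$. We show that $\dim W$ is even and that $\chi(\mathcal B)\ge0$.

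*Step 1: an automorphism of $\mathcal B$.* Let $\phi$ span $\operatorname{Hom}_{\mathcal A}(F,\omega_{\mathcal A}\otimes F)$. By (1), its determinant vanishes nowhere, so $\phi$ is an isomorphism. Thus $\mathcal B^\vee\otimes\omega_X=\mathcal B\phi=\phi\mathcal B$, and $\sigma(b)=\phi b\phi^{-1}$ is an automorphism of $\mathcal B$. It is nontrivial because $p_g=0$.

The automorphism $\sigma$ is generically semisimple, and its characteristic polynomial has constant coefficients. So $\mathcal B$ is a direct sum of eigenbundles $\mathcal B_\lambda$. Since $\mathcal B_\eta$ is a domain, the eigenvalues are closed under multiplication. They therefore form the group generated by a primitive $s$-th root of unity $\zeta$, for some $s\ge2$.

The action of $\sigma$ is trivial on $H^0(\mathcal B)=\mathbb C$ and on $H^2(\mathcal B)=(\mathbb C\phi)^*$. It is also trivial on $H^1(\mathcal B)$. Indeed, $\phi$ extends along each tangent vector $\xi$, so $(\sigma\xi-\xi)\phi=[\phi,\xi]=0$ in $H^1(\mathcal B\phi)$. Therefore
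$$H^*(\mathcal B_\lambda)=0\qquad\text{for }\lambda\ne1.\tag{7}$$
The perfect Serre pairing $\operatorname{Trd}(\xi\xi'\phi)$ on $H^1(\mathcal B)=H^1(\mathcal B_1)$ is skew, because $\phi$ commutes with $\mathcal B_1$. So $\dim W$ is even.

*Step 2: the crossed product.* Let $\mathcal C=\bigoplus_{i\in\mathbb Z/s}\mathcal Bg^i$, with $g^s=1$ and $gb=\sigma(b)g$. Ext groups over $\mathcal C$ are the $g$-invariants of Ext groups over $\mathcal B$. In particular, the stalks of $\mathcal C$ have finite global dimension, and $\mathcal C$ is hereditary in codimension one.

Trivialize $\omega_X$ generically and put $z=g\phi^{-1}$. This element is central, and
$$\mathcal C_\eta=\mathcal B_\eta\otimes_{\mathbb C(X)}L,\qquad L=\mathbb C(X)[z]/(z^s-\phi^{-s}).$$
The elements $1,\phi,\dots,\phi^{s-1}$ are linearly independent, since they have distinct eigenvalues under conjugation by a nonzero element of $(\mathcal B_\zeta)_\eta$. Hence $L\cong\mathbb C(X)(\phi)$ is a field.

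Define $\tau:\mathcal C\to\omega_X$ by $\tau(\sum b_ig^i)=\operatorname{Trd}(b_1\phi)$. The pairing $\tau(cc')$ is perfect because $\mathcal B\phi=\mathcal B^\vee\otimes\omega_X$. It is symmetric because $\tau$ is generically the tensor product of $\operatorname{Trd}$ with a linear form on $L$. Thus $\mathcal C^\vee\otimes\omega_X\cong\mathcal C$ as bimodules. Serre duality, applied to locally projective resolutions, gives
$$\operatorname{Ext}^i_{\mathcal C}(G,G')\cong\operatorname{Ext}^{2-i}_{\mathcal C}(G',G)^* .$$

A hereditary order over a discrete valuation ring that is isomorphic to its dual as a bimodule is maximal; see [IR, Proposition 3.12]. Being reflexive, $\mathcal C$ is therefore a maximal order of rank $n^2$ on the normalization $Y$ of $X$ in $L$.

Outside $D$, the element $\phi$ is locally a unit, so $Y\to X$ is étale there. Since $D$ has normal crossings, $Y$ has quotient singularities and is $\mathbb Q$-factorial.

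*Step 3: the Hodge index theorem.* Let $G$ and $G'$ be the module $\mathcal B$ with $g$ acting by $\sigma$ and by $\zeta\sigma$, respectively. Put $v=[G]-[G']$. By (7),
$$\chi_{\mathcal C}(v,v)=2\chi(\mathcal B).$$

The class $v$ has rank zero. Dévissage as in Lemma 2, together with $\mathbb Q$-factoriality, gives $v=v_1+v_0$ in $K(\mathcal C)_{\mathbb Q}$. Here $v_0$ is a combination of simple modules at closed points, and
$$v_1=\sum r_j\big([\mathcal C]-[\mathcal C(-\Gamma_j)]\big)$$
for some $r_j\in\mathbb Q$ and Cartier divisors $\Gamma_j$ on $Y$. With $\Gamma=\sum r_j\Gamma_j$, we have
$$\chi_{\mathcal C}(v_1,v_0)=0,\qquad \chi_{\mathcal C}(v_1,v_1)=-n^2\Gamma^2 .$$
The Hilbert polynomial of $v$ is zero, so $\Gamma$ is orthogonal to the pullback of an ample class on $X$. The Hodge index theorem gives $\chi_{\mathcal C}(v_1,v_1)\ge0$.

It remains to treat $v_0$. Modules at distinct points of $X$ are orthogonal. For the simple modules $S_i$ over a point $p\in X$, the matrix $a_{ij}=\chi_{\mathcal C}(S_i,S_j)$ is symmetric, and $a_{ij}\le0$ for $i\ne j$, both by duality. By the Koszul resolution, its kernel contains $[\mathcal C\otimes\mathbb C(p)]=\sum d_i[S_i]$, where all $d_i>0$. Hence
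$$\sum_{i,j}a_{ij}w_iw_j=-\sum_{i<j}a_{ij}d_id_j\Big(\frac{w_i}{d_i}-\frac{w_j}{d_j}\Big)^2\ge0 .$$
So $\chi_{\mathcal C}(v_0,v_0)\ge0$, and therefore $\chi(\mathcal B)\ge0$. ∎

**Proof of Theorem C.** For an exceptional component, (5) gives $l-a=1$ and $\dim W=\delta(F)+1$. Since $l\ge na$, either $l=1$, or $a=1$ and $l=n=2$. In both cases $F/E$ is simple.

Proposition 8 gives $\delta(F)=\pm1$, so $\delta(E)=\delta(F)+2l\in\{1,3,5\}$. The three values are realized at the end of the next section. ∎

## 7. Examples

**Proof of Theorem D.** Let $g$ and $h$ be forms of degrees $na$ and $nb$ that define smooth plane curves meeting transversally. For a primitive $n$-th root of unity $\zeta$, put
$$\mathcal A=\bigoplus_{0\le i,j<n}\mathcal O(-ia-jb)\,x^iy^j,\qquad x^n=g,\quad y^n=h,\quad yx=\zeta xy .$$
This algebra is Azumaya outside $D=\{gh=0\}$.

At the generic point of $\{g=0\}$, the quotient $\mathcal A/x\mathcal A$ is a field, because $h$ has a simple zero on that curve. So the stalk there is a noncommutative discrete valuation ring, and likewise along $\{h=0\}$. Thus $\mathcal A$ is a maximal order in a division algebra.

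Its completions have the form described in §2, with $(f,r,e')=(1,n,1)$ at smooth points of $D$ and $(1,1,n)$ at the nodes. So $\mathcal A$ is terminal, and $\deg K_{\mathcal A}=k$.

The coefficient of $x^{n-1}y^{n-1}$ in a product defines a perfect pairing on $\mathcal A$. Hence $\omega_{\mathcal A}\cong\mathcal A(k)$ as right modules, and duality gives
$$\operatorname{Hom}_{\mathcal A}(E,\mathcal A)\cong H^2(E(k))^* .$$

Let $1\le l\le\binom{k+2}2$. Since $\deg D>k$, we can choose $l$ points of $D$ that impose independent conditions on forms of degree $k$. At each of them, $\mathcal A$ has a quotient module of length one. Let $E$ be the kernel of the map from $\mathcal A$ onto the direct sum $T$ of these quotients.

The map $H^0(\mathcal A(k))\to H^0(T(k))$ is surjective, and $H^1(\mathcal A(k))=0$. Hence $H^1(E(k))=0$. By semicontinuity and constancy of the Euler characteristic,
$$h^2(E'(k))=h^2(E(k))>0$$
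for all $E'$ in an open neighbourhood of $E$ in $M$. Each such $E'$ embeds in $\mathcal A$, with colength $l$ by comparison of Hilbert polynomials. This proves (1) of the theorem.

For $l=1$ the argument applies to every left ideal of colength one. These ideals therefore form an open subset of $M$. This subset is also closed, being the image of a projective Quot scheme. This proves (2). ∎

**The three values in Theorem C.** For $(n,a,b)=(2,1,2)$, the order above has $K_{\mathcal A}\equiv0$ and $\delta(\mathcal A)=-1$. Its ideals of colength one give an exceptional component with $\delta=1$.

Next, let $\mathcal A$ be any terminal order with $n=2$ and $K_{\mathcal A}\equiv0$. Let $W\subset M^{\rm lf}$ be irreducible of dimension $\delta+1$. For $F\in W$, the space $\operatorname{Hom}_{\mathcal A}(F,\omega_{\mathcal A}\otimes F)$ is spanned by a non-scalar $\phi$.

The simple quotients of $F$ at a general point of $X$ form a $\mathbb P^1$, and $\phi$ preserves the kernels of at most two of them. A general such kernel $E$ therefore has $o(E)=0$. So $M$ is smooth of dimension $\delta(F)+4$ at $E$.

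The module $E$ determines both $F$ and the quotient. These kernels thus form a family of dimension $\dim W+3=\delta(F)+4$, which is dense in an exceptional component. Taking $W=\{\mathcal A\}$ in the preceding example gives $\delta=3$.

Finally, let $X=\mathbb P^1\times\Gamma$ with $\Gamma$ an elliptic curve. Let $g$ be a binary quartic with distinct roots, and let $L$ be the pullback of a line bundle of order two on $\Gamma$. With twists pulled back from $\mathbb P^1$, put
$$\mathcal A=\mathcal O\oplus\mathcal O(-2)x\oplus Ly\oplus L(-2)xy,\qquad x^2=g,\quad y^2=1,\quad yx=-xy .$$
Along each of the four fibres in $\{g=0\}$, the quotient $\mathcal A/x\mathcal A$ is generically a field, because $L$ is nontrivial there. As before, $\mathcal A$ is a terminal order in a division algebra. It has $K_{\mathcal A}\equiv0$ and $\delta(\mathcal A)=1$.

The subalgebra $\mathcal O\oplus\mathcal O(-2)x$ is $\pi_*\mathcal O_Y$ for a double cover $\pi:Y\to X$ by an abelian surface. For $N\in\operatorname{Pic}^0(Y)$, the module $\mathcal A\otimes_{\pi_*\mathcal O_Y}\pi_*N$ is locally free of rank one. As a sheaf on $Y$ it is a sum of two line bundles, one of which is $N$.

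By Krull–Schmidt, these modules form a two-dimensional subvariety $W\subset M^{\rm lf}$ with $\delta=1$. The construction above then gives an exceptional component with $\delta=5$. ∎

## References

[CI] D. Chan, C. Ingalls, *The minimal model program for orders over surfaces*, Invent. Math. 161 (2005).

[CK] D. Chan, R. Kulkarni, *Moduli of bundles on exotic del Pezzo orders*, arXiv:0810.0067.

[EL] G. Ellingsrud, M. Lehn, *Irreducibility of the punctual quotient scheme of a surface*, arXiv:alg-geom/9704016.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[HR] N. Hoffmann, F. Reede, *Torsion-free rank one sheaves over del Pezzo orders*, arXiv:1603.03324.

[HS] N. Hoffmann, U. Stuhler, *Moduli schemes of generically simple Azumaya modules*, Doc. Math. 10 (2005).

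[Hu] Y. Huang, *From Hitchin systems to rational elliptic surfaces with $\mathbb C^\ast$-actions via orbifold Hilbert schemes*, arXiv:2509.14812.

[IR] O. Iyama, I. Reiten, *Fomin–Zelevinsky mutation and tilting modules over Calabi–Yau algebras*, Amer. J. Math. 130 (2008).

[KLS] D. Kaledin, M. Lehn, C. Sorger, *Singular symplectic moduli spaces*, arXiv:math/0504202.

[Le] B. Lerner, *Line bundles and curves on a del Pezzo order*, arXiv:1110.5683.

[L1] M. Lieblich, *Moduli of twisted sheaves*, arXiv:math/0411337.

[L2] M. Lieblich, *Moduli of twisted orbifold sheaves*, arXiv:0803.3332.

[Ma] E. Markman, *Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces*, arXiv:math/0406016.

[Ra] E. Rains, *The birational geometry of noncommutative surfaces*, arXiv:1907.11301.

[Rd] F. Reede, *Rank one sheaves over quaternion algebras on Enriques surfaces*, arXiv:1909.03867.

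[Rn] I. Reiner, *Maximal Orders*, Academic Press, 1975.

[Yo] K. Yoshioka, *Moduli spaces of stable sheaves on Enriques surfaces*, arXiv:1602.06914.
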